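\documentclass[11pt, oneside]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theirtheorem}{Theorem}
\theoremstyle{plain}
\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textbf{Lemma}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Inverse Additive Problems for Mixed Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A39, 52A40, 52A20}
\keywords{Brunn-Minkowski, Bonnesen's bound, mixed volumes, inner parallel bodies, cap bodies}

\begin{abstract}
Bonnesen's refinement of the Brunn-Minkowski Theorem bounds $|A+B|$ from below in terms of the volumes of the convex bodies $A,\,B\subseteq\R^d$ and of their projections along a line. Freiman, Grynkiewicz, Serra and Stanchescu proved that the extremal pairs are the stretchings of homothetic bodies. We extend both the bound and this inverse theorem. The volume may be replaced by any mixed volume $V(A[m],D_1,\ldots,D_{d-m})$, for instance an intrinsic volume, and the projection by the surface area relative to any compact convex set $C$. Moreover, the bound holds term by term and for $m$ different bodies. For example, convex bodies of equal surface area satisfy
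$$V(A_1,\ldots,A_d)\geq \frac{|A_1|+\cdots+|A_d|}{d}.$$
When $\dim C\geq m$, we prove a stronger bound which, for the volume, is attained for all possible values of the parameters. We characterize equality in all of these bounds. For the volume and the intrinsic volumes the characterization is explicit, and it contains new extremal pairs, obtained by stretching with a cap body instead of a segment.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$. A \emph{convex body} is a compact convex subset of $\R^d$ with interior points. We write $|A|$ for the volume of a convex set $A$ in the appropriate dimension, and $A+B$ for the Minkowski sum. The Brunn-Minkowski Theorem states that convex bodies satisfy $|A+B|^{1/d}\geq |A|^{1/d}+|B|^{1/d}$, with equality exactly when $A$ and $B$ are homothetic. In 1929, Bonnesen \cite{Bon} found a better bound which takes a projection of each body into account.

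\begin{theirtheorem}[Bonnesen's Bound]\label{thm-bonnesen}
Let $A,\,B\subseteq\R^d$ be convex bodies, let $\pi$ be a linear map of $\R^d$ with kernel $\R u\neq 0$, and put $M=|\pi(A)|$ and $N=|\pi(B)|$. Then
\be\label{bonnesen}
|A+B|\geq\left(M^{1/(d-1)}+N^{1/(d-1)}\right)^{d-1}\left(\frac{|A|}{M}+\frac{|B|}{N}\right).
\ee
\end{theirtheorem}

The corresponding inverse problem was solved in \cite{FGSS}. Call $A'+\gamma[0,u]$, where $\gamma\geq0$, a \emph{stretching} of $A'$ along the segment $[0,u]$.

\begin{theirtheorem}[Freiman, Grynkiewicz, Serra, Stanchescu]\label{thm-fgss}
Equality holds in \eqref{bonnesen} if and only if $A$ and $B$ are stretchings along $[0,u]$ of two homothetic convex bodies.
\end{theirtheorem}

B\"or\"oczky and Serra \cite{BS} later gave another proof, and settled the analogous problem for maximal hyperplane sections in every dimension. For intrinsic volumes and other mixed volumes, a linear Brunn-Minkowski inequality is classical when the two bodies have the \emph{same} projection; see \cite[Section 7.7]{Sch}. In another direction, Dembo, Cover and Thomas \cite{DCT} asked whether the ratio of volume to surface area is superadditive. This would give \eqref{bonnesen} with $M$ and $N$ the surface areas of $A$ and $B$. However, Fradelizi, Giannopoulos and Meyer \cite{FGM} showed that the ratio of the $m$-th to the $(m-1)$-st intrinsic volume is not superadditive for any $m\geq 3$.

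\medskip

Our notation is as follows. The mixed volume is $V(K_1,\ldots,K_d)$, and $K[j]$ stands for $j$ copies of $K$. We fix an integer $m$ with $2\leq m\leq d$, a list $\D=(D_1,\ldots,D_{d-m})$ of convex bodies, and a compact convex set $C$ with more than one point. We put
$$F(A)=V(A[m],\D),\qquad w(A)=V(A[m-1],C,\D)^{1/(m-1)},$$
$$\kappa=w(C)=F(C)^{1/(m-1)},\qquad \delta(A)=\left(w(A)^m-\kappa F(A)\right)^{1/m}.$$
Thus $F$ is the volume if $m=d$, and a multiple of the $m$-th intrinsic volume if the $D_j$ are balls. The number $mw(A)^{m-1}$ is the derivative of $F(A+tC)$ at $t=0$, a surface area relative to $C$. The isoperimetric deficit $w(A)^m-\kappa F(A)$ is non-negative by the Aleksandrov-Fenchel Inequality, and $\kappa>0$ if and only if $\dim C\geq m$. We call $\D$ \emph{smooth} if each $D_j$ has a unique supporting hyperplane at each boundary point. This includes the empty list and lists of balls.

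A \emph{corner direction} of a convex body $C$ is a vector in the interior of the normal cone at some point of $C$, that is, a vector near which the support function $h_C$ is linear. The body $C$ is a \emph{cap body} of a convex body $K$ if $K\subseteq C$ and $h_K=h_C$ outside the corner directions of $C$ (see \cite[Section 2.2]{Sch}). For instance, $K$ may be obtained from a polytope $C$ by slightly truncating some vertices.

\medskip

Our aim is to prove a Bonnesen bound, and to solve its inverse problem, for every choice of $m$, $\D$ and $C$. We first state the result for sumsets.

\begin{theorem}\label{thm-sum}
Let $A,\,B\subseteq\R^d$ be convex bodies.
\begin{itemize}
\item[(a)] With $M=V(A[m-1],C,\D)$ and $N=V(B[m-1],C,\D)$, we have
\be\label{sum-I}
F(A+B)\geq\left(M^{1/(m-1)}+N^{1/(m-1)}\right)^{m-1}\left(\frac{F(A)}{M}+\frac{F(B)}{N}\right).
\ee
For smooth $\D$, equality holds if and only if either $A$ and $B$ are homothetic, or $C$ is a segment and $A$ and $B$ are stretchings along $C$ of two homothetic convex bodies.
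\item[(b)] If $\dim C\geq m$, then we have the stronger bound
\be\label{sum-II}
\kappa F(A+B)\geq \big(w(A)+w(B)\big)^m-\big(\delta(A)+\delta(B)\big)^m.
\ee
For smooth $\D$, equality holds if and only if either $A$ and $B$ are homothetic or, up to translations,
$$A=\alpha K+\gamma C\quad\mbox{and}\quad B=\alpha'K+\gamma'C$$
with $\alpha,\gamma,\alpha',\gamma'\geq0$. Here $K$ is any convex body if $m=2$, and a convex body of which $C$ is a cap body if $m\geq3$.
\end{itemize}
\end{theorem}

Theorems \ref{thm-bonnesen} and \ref{thm-fgss} are the case $m=d$, $C=[0,u]$ of part (a). Indeed, $V(A[d-1],[0,u])$ is a constant multiple of $|\pi(A)|$, and the bound depends on $M$ and $N$ only through $M/N$. Neither theorem is used in our proof. Taking balls for $\D$ extends both theorems to the $m$-th intrinsic volume, with $M$ and $N$ the $(m-1)$-st intrinsic volumes of the orthogonal projections. Taking a ball for $C$ as well shows that Bonnesen's Bound holds for consecutive intrinsic volumes, although superadditivity fails.

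Theorem \ref{thm-sum} comes from bounds for the individual terms in the expansion of $F(A+B)$, and these hold for $m$ different bodies.

\begin{theorem}\label{thm-mixed}
Let $A_1,\ldots,A_m\subseteq\R^d$ be convex bodies. Then
\be\label{mixed-I}
V(A_1,\ldots,A_m,\D)\geq \frac{w(A_1)\cdots w(A_m)}{m}\sum_{i=1}^m\frac{F(A_i)}{w(A_i)^m}.
\ee
If $\dim C\geq m$, then
\be\label{mixed-II}
\kappa\, V(A_1,\ldots,A_m,\D)\geq w(A_1)\cdots w(A_m)-\delta(A_1)\cdots\delta(A_m).
\ee
\end{theorem}

By the inequality of arithmetic and geometric means, \eqref{mixed-II} implies \eqref{mixed-I}, and \eqref{mixed-I} implies Aleksandrov's bound $V(A_1,\ldots,A_m,\D)^m\geq \prod_iF(A_i)$. For $m=2$, both are classical consequences of the Aleksandrov-Fenchel Inequality; see \cite[Section 7.4]{Sch}.

For the volume, \eqref{sum-II} and \eqref{mixed-II} are the best possible bounds in terms of the quantities they involve. To see this, let $C$ be a $d$-simplex with a vertex at the origin, and let $A_i$ be the closure of $\beta_iC\setminus\beta_i'C$, where $0\leq\beta_i'<\beta_i$. Minkowski combinations of such frusta correspond to linear combinations of the pairs $(\beta_i,\beta_i')$. Hence $V(A_1,\ldots,A_d)=(\prod\beta_i-\prod\beta_i')|C|$, and likewise $w(A_i)=\kappa\beta_i$ and $\delta(A_i)=\kappa\beta_i'$. So equality occurs for all possible values of $|C|>0$, $|A_i|$ and $w(A_i)$.

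When $\D$ is not smooth, there may be different bodies that no mixed volume involving $\D$ can tell apart, and the inverse theorem must allow for this. Given a list $\E$ of $d-k$ compact convex sets, $k\geq1$, we write $X\equiv_\E Y$ if
$$V(X,L_2,\ldots,L_k,\E)=V(Y,L_2,\ldots,L_k,\E)$$
for all compact convex sets $L_2,\ldots,L_k$.

\begin{theorem}\label{thm-equality}
Let $\D$ be arbitrary, let $A_1,\ldots,A_m$ be convex bodies, and consider representations
\be\label{stretch}
A_i\equiv_\D\alpha_iK+\gamma_iC\quad\mbox{for all } i,
\ee
where $K$ is a convex body and $\alpha_i,\gamma_i\geq 0$.
\begin{itemize}
\item[(a)] Equality holds in \eqref{mixed-I} if and only if there is a representation \eqref{stretch} in which all $\gamma_i$ vanish or $C$ is a segment.
\item[(b)] Suppose $\kappa>0$ and $\delta(A_i)>0$ for all $i$. Equality holds in \eqref{mixed-II} if and only if there is a representation \eqref{stretch} in which all $\gamma_i$ vanish or $K\equiv_{(C,\D)}C$.
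\item[(c)] Suppose $\kappa>0$ and $\delta(A_j)=0$. Then $A_j\equiv_\D\gamma C$ for some $\gamma>0$. Equality holds in \eqref{mixed-II} if and only if $A_i/w(A_i)\equiv_{(C,\D)}A_l/w(A_l)$ for all $i,\,l\neq j$.
\item[(d)] Equality holds in \eqref{sum-I} if and only if the pair $A,\,B$ has a representation as in (a). Equality holds in \eqref{sum-II} if and only if the pair has a representation as in (b), whatever the values of $\delta(A)$ and $\delta(B)$.
\end{itemize}
\end{theorem}

For smooth $\D$, the two equivalence relations have a simple meaning.

\begin{theorem}\label{thm-smooth}
Let $\D$ be smooth, let $X$ be a convex body, and let $Y$ be a compact convex set.
\begin{itemize}
\item[(a)] $X\equiv_\D Y$ if and only if $X$ is a translate of $Y$.
\item[(b)] If $m\geq3$ and $C$ is a convex body, then $X\equiv_{(C,\D)}Y$ if and only if, after translating $X$, we have $h_X=h_Y$ outside the corner directions of $C$.
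\item[(c)] If $m\geq 3$, then $X\equiv_{(C,\D)}C$ if and only if $C$ is a cap body of a translate of $X$.
\end{itemize}
\end{theorem}

For non-smooth $\D$, a geometric description of $\equiv_\D$ amounts, already when $m=2$, to a description of equality in the Aleksandrov-Fenchel Inequality \cite[Theorem 7.4.2]{Sch}. We do not treat that separate question, for which see \cite{SvH2} and the recent preprint \cite{AFeq}.

\section{Equality in the Mixed Bonnesen Bounds}\label{sec-main}

In this section we prove Theorems \ref{thm-mixed} and \ref{thm-equality}. When $m=d$, we shrink the bodies $A_i$ through their inner parallel bodies relative to $C$, always shrinking one for which $w$ is largest, and add up the losses in mixed volume. When $m<d$, the derivative of $F$ along inner parallel bodies is not in general $-mw^{m-1}$. We therefore first enlarge the class of convex sets, so that inner parallel bodies with the correct derivative exist.

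Inner parallel bodies are a classical tool of Bol, Hadwiger and Diskant; see \cite[Section 7.5]{Sch} and \cite{Dis}. The passage to nef divisors is due to Khovanskii and Teissier. Boucksom, Favre and Jonsson \cite{BFJ} carried Diskant's argument over to nef divisors by working on all birational models at once, and Lemmas \ref{lemma-embed} and \ref{lemma-rigid} adapt their idea.

\subsection{Mixed Volume and Intersection Theory Basics}

Our reference for convexity is \cite{Sch}. Mixed volumes are symmetric, Minkowski linear in each argument, monotone and continuous, and they extend multilinearly to differences of support functions. We have $V(K_1,\ldots,K_d)>0$ if and only if there are segments in $K_1,\ldots,K_d$ with linearly independent directions. The Aleksandrov-Fenchel Inequality gives \cite[(7.64)]{Sch}
\be\label{af-convex}
V(K_1,\ldots,K_k,\E)^k\geq\prod_{i=1}^kV(K_i[k],\E).
\ee

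It is convenient to turn these properties into a definition. An \emph{$m$-cone} is a convex cone $\N$ in a real vector space with a symmetric $m$-linear form, written as a product, which is non-negative on $\N$ and satisfies
\be\label{af}
(P_1\cdots P_m)^k\geq\prod_{i=1}^k\left(P_i^kP_{k+1}\cdots P_m\right)
\ee
for all $P_1,\ldots,P_m\in\N$ and $1\leq k\leq m$. For $P,\,Q\in\N$, we write $P\preceq Q$ if $PR_2\cdots R_m\leq QR_2\cdots R_m$ for all $R_2,\ldots,R_m\in\N$, and $P\equiv Q$ if $P\preceq Q\preceq P$.

Given $Z\in\N$, which will play the role of $C$, put $w(P)=(P^{m-1}Z)^{1/(m-1)}$ and $\kappa=w(Z)$. The case $k=m$ of \eqref{af} shows that $w(P)^m\geq\kappa P^m$, so we may define $\delta(P)=(w(P)^m-\kappa P^m)^{1/m}$. The case $k=m-1$ and the binomial theorem give
\be\label{w-super}
P_1\cdots P_{m-1}Z\geq w(P_1)\cdots w(P_{m-1}),\qquad w(P+Q)\geq w(P)+w(Q).
\ee

An \emph{erosion} of $P$ by $Z$, of length $\sigma\in(0,\infty)$, is a family $P(s)\in\N$, $0\leq s<\sigma$, such that $P(0)=P$ and
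\begin{align}
\label{E1}&P(t)+(t-s)Z\preceq P(s)&&\mbox{for } 0\leq s\leq t<\sigma,\\
\label{E2}&P(s)^m=m\int_s^\sigma w(P(t))^{m-1}\,dt&&\mbox{for } 0\leq s<\sigma.
\end{align}
By \eqref{w-super} and \eqref{E1}, the function $w(P(s))$ is non-increasing and
\be\label{slope}
w(P(s))\leq w(P)-\kappa s.
\ee
Note that $s\mapsto P(t+s)$ is an erosion of $P(t)$, and that $s\mapsto\lambda P(s/\lambda)$ is an erosion of $\lambda P$ for $\lambda>0$. We call $\N$ \emph{erodible} if an erosion of $P$ by $Z$ exists for all $P,\,Z\in\N$ with $P^m>0$ and $P^{m-1}Z>0$.

The following facts are needed only when $m<d$. Varieties are complex, projective and irreducible, and classes are numerical classes of real Cartier divisors.

\begin{itemize}
\item[(G1)] The nef classes on an $m$-dimensional variety form an $m$-cone under the intersection product \cite[Theorem 1.6.1 and Variant 1.6.2]{Laz}. The product of an effective class with $m-1$ nef classes is non-negative. Pulling back by a birational morphism preserves nef classes, effective classes and intersection numbers.
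\item[(G2)] Let $P$ and $Z$ be nef classes on an $m$-dimensional variety $Y$ with $P^m>mP^{m-1}Z$, and let $\eta>0$. Then there are a birational morphism $\mu:Y'\to Y$ and a nef class $P'$ on $Y'$ such that $\mu^*(P-Z)-P'$ is effective and
$$(P')^m\geq P^m-mP^{m-1}Z-\eta.$$
This follows from Siu's inequality $\operatorname{vol}(P-Z)\geq P^m-mP^{m-1}Z$ \cite[Theorem 2.2.15 and Example 2.2.33]{Laz}, valid for real classes by continuity, and Fujita's Approximation Theorem \cite[Theorem 11.4.4]{Laz}.
\item[(G3)] Any finitely many rational polytopes in $\R^d$ define nef rational classes on a common smooth $d$-dimensional toric variety, and the intersection numbers of these classes are $d!$ times the mixed volumes \cite[Sections 2.6, 3.4 and 5.4]{Ful}.
\end{itemize}

\subsection{A Sequence of Lemmas}

The first lemma allows us to work in an erodible cone. It reproduces mixed volumes exactly, which is essential for the cases of equality.

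\begin{lemma}\label{lemma-embed}
Let $2\leq m\leq d$, let $\E=(E_1,\ldots,E_{d-m})$ be a list of compact convex sets, and let $K_1,\ldots,K_r$ be compact convex sets. Then there are an erodible $m$-cone $\N$ and elements $\hat K_1,\ldots,\hat K_r\in\N$ such that
$$\hat K_{j_1}\cdots\hat K_{j_m}=V(K_{j_1},\ldots,K_{j_m},\E)\quad\mbox{for all } j_1,\ldots,j_m.$$
\end{lemma}

\begin{proof}
If $m=d$, let $\N$ consist of all compact convex sets, identified with their support functions. This is a $d$-cone by \eqref{af-convex}. Given a convex body $P$ and a set $Z\in\N$ with more than one point, let $P(s)=\{x\mid x+sZ\subseteq P\}$, and let $\sigma$ be the largest $s$ for which this set is nonempty. Then \eqref{E1} holds as an inclusion. For $s<\sigma$, the set $P(s)$ is a convex body, namely the Wulff shape of $h_P-sh_Z$. Hence Aleksandrov's variational formula \cite[Lemma 7.5.3]{Sch} shows that $|P(s)|$ has derivative $-d\,V(P(s)[d-1],Z)$. Since $P(\sigma)$ has no interior points, $|P(s)|\to0$ as $s\to\sigma$, and \eqref{E2} follows.

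Now let $m<d$. Choose rational polytopes $K_{j,n}\to K_j$ and $E_{j,n}\to E_j$. For each $n\geq 1$, regard them as nef classes on a toric variety as in (G3). After adding to each $E_{j,n}$ a sufficiently small rational multiple of the polytope of an ample divisor, we may assume that the $E_{j,n}$ are ample. Choose an integer $q_n$ such that all $q_nE_{j,n}$ are very ample. By Bertini's Theorem, general members of these $d-m$ linear systems meet in a smooth irreducible variety $Y_n$ of dimension $m$. We divide all intersection numbers on $Y_n$ and its birational models by $d!\,q_n^{d-m}$. Then, on $Y_n$,
\be\label{toric}
K_{j_1,n}\cdots K_{j_m,n}=V(K_{j_1,n},\ldots,K_{j_m,n},E_{1,n},\ldots,E_{d-m,n}).
\ee

Let $\N_n$ consist of the nef classes on all varieties equipped with a birational morphism to $Y_n$, each class being identified with its pullbacks. Any finitely many of these varieties are dominated by a single one. So, by (G1), $\N_n$ is an $m$-cone, in which $P\preceq Q$ whenever $Q-P$ is effective. Put $H_n=\sum_jK_{j,n}$, and let $\N$ be the cone of all sequences $P=(P_n)$ with $P_n\in\N_n$ and $P_n\preceq bH_n$ for some $b$ independent of $n$. The numbers $H_n^m$ are bounded by \eqref{toric}, so the termwise product of $m$ such sequences is a bounded real sequence. We define the product in $\N$ as its limit along a fixed non-principal ultrafilter; all limits in $n$ below are taken in this sense. Multilinearity, non-negativity and \eqref{af} pass to the limit. Thus $\N$ is an $m$-cone, and the elements $\hat K_j=(K_{j,n})$ have the required products.

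It remains to erode $P$ by $Z$ when $P^m>0$ and $P^{m-1}Z>0$. For each $n$ we construct a finite chain $P_{n,0},\ldots,P_{n,k_n}\in\N_n$ with $P_{n,0}=P_n$. The indices $n$ with $P_n^{m-1}Z_n=0$ do not affect any limit, and for them we take $k_n=0$. Fix any other $n$, and write $f_k=P_{n,k}^m$ and $p_k=P_{n,k}^{m-1}Z_n$. As long as $f_k>mp_k/n$, use (G2) to choose $P_{n,k+1}$ with
$$P_{n,k+1}+\tfrac1nZ_n\preceq P_{n,k}\quad\mbox{and}\quad f_{k+1}\geq f_k-\frac{mp_k}{n}-\frac1{n^2}.$$
The first relation gives $p_{k+1}\leq p_k$ and $f_k\geq f_{k+1}+mp_{k+1}/n$. It also gives $\frac knZ_n\preceq P_n$, whence $k/n\leq f_0/p_0$. So the chain ends at some index $k_n\leq nf_0/p_0$, and $f_{k_n}\leq mp_0/n$. For $0\leq k\leq l\leq k_n$, summation yields $P_{n,l}+\frac{l-k}{n}Z_n\preceq P_{n,k}$ and
\be\label{chain}
\frac{l-k}{n}\,mp_l\leq f_k-f_l\leq\frac{l-k}{n}\left(mp_k+\frac1n\right).
\ee

Let $\sigma=\lim k_n/n$, which is finite. Taking $k=0$ and $l=k_n$ in \eqref{chain} gives $P^m\leq m\sigma P^{m-1}Z$, so $\sigma>0$. For $0\leq s<\sigma$, let $P(s)$ be the sequence with $n$-th term $P_{n,k}$, where $k=\min\{\lfloor ns\rfloor,k_n\}$. As $P_{n,k}\preceq P_n$, we have $P(s)\in\N$, and \eqref{E1} holds in the limit. Writing $p(s)=P(s)^{m-1}Z$, we obtain from \eqref{chain} that
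$$m(t-s)p(t)\leq P(s)^m-P(t)^m\leq m(t-s)p(s)\quad\mbox{for } s\leq t<\sigma,$$
and, with $l=k_n$, that $P(t)^m\leq m(\sigma-t)p(0)$. Since $p$ is monotone, Riemann sums show that $P(s)^m-P(t)^m=m\int_s^tp$. Letting $t\to\sigma$ gives \eqref{E2}.
\end{proof}

\medskip

Next we use Diskant's argument to analyze equality in \eqref{af}. This replaces the equality case of the Brunn-Minkowski Theorem.

\begin{lemma}\label{lemma-rigid}\
\begin{itemize}
\item[(a)] Let $Q_1,\ldots,Q_m$ lie in an erodible $m$-cone. If $Q_i^m=f>0$ for all $i$ and $Q_1\cdots Q_m\leq f$, then $Q_i\equiv Q_l$ for all $i$ and $l$.
\item[(b)] Let $X_1,\ldots,X_k$ be compact convex sets and let $\E$ be a list of $d-k$ compact convex sets. If $V(X_i[k],\E)=V(X_1,\ldots,X_k,\E)>0$ for all $i$, then $X_i\equiv_\E X_l$ for all $i$ and $l$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{af} with $k=m$, every product of $m$ of the $Q_i$, with repetitions allowed, is at least $f$. If such a product equals $f$, then \eqref{af} with $k=2$ shows that it still equals $f$ when one factor is overwritten by a copy of another. Starting from $Q_1\cdots Q_m=f$, we obtain $Q_i^{m-1}Q_l=f$ for $i\neq l$.

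Take an erosion of $Q_i$ by $Z=Q_l$, of length $\sigma$. Here $w(Q_i)=\kappa=f^{1/(m-1)}$. Hence \eqref{slope} gives $\sigma\leq1$, and then \eqref{E2} gives
$$f\leq mf\int_0^\sigma(1-s)^{m-1}\,ds=f\left(1-(1-\sigma)^m\right).$$
Thus $\sigma=1$. By \eqref{E1}, we have $sQ_l\preceq Q_i$ for all $s\in[0,1)$, so $Q_l\preceq Q_i$. By symmetry, (a) follows.

Part (b) is trivial if $k=1$. Otherwise, given $L_2,\ldots,L_k$, apply Lemma \ref{lemma-embed}, with $k$ in place of $m$, to the sets $X_1,\ldots,X_k,L_2,\ldots,L_k$, and then use (a).
\end{proof}

\medskip

In the remaining three lemmas, $\N$ is an erodible $m$-cone and $Z,P_1,\ldots,P_m\in\N$ satisfy
$$F_i:=P_i^m>0\quad\mbox{and}\quad a_i:=w(P_i)>0.$$
We let $P_i(s)$ be any erosion of $P_i$ by $Z$, of length $\sigma_i$, and put $w_i(s)=w(P_i(s))$. For $r\geq0$, define
$$g_i(r)=r^{m-1}-\prod_{l\neq i}\min\{r,a_l\}.$$
This function vanishes for $r\leq\min_{l\neq i}a_l$. For larger $r$ it is positive and strictly increasing, as one sees by factoring out $r^{m-1}$.

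The following is our main estimate. Its proof matches equal values of the functions $w_i$, much as the proof of Bonnesen's Bound in \cite{BS} matches hyperplane sections of equal volume.

\begin{lemma}\label{lemma-main}
We have
\be\label{main}
\frac1m\sum_{i=1}^mF_i-P_1\cdots P_m\leq\sum_{i=1}^m\int_0^{\sigma_i}g_i(w_i(s))\,ds.
\ee
\end{lemma}

\begin{proof}
By \eqref{E1} and \eqref{w-super}, for $s\leq t<\sigma_i$ and any $Q_l\in\N$, we have
\be\label{drop}
P_i(s)\prod_{l\neq i}Q_l-P_i(t)\prod_{l\neq i}Q_l\geq(t-s)\prod_{l\neq i}w(Q_l).
\ee
Fix $\epsilon>0$. Order the finitely many pairs $(i,k)$ with $k\geq1$ and $k\epsilon<\sigma_i$ so that the numbers $w_i(k\epsilon)$ are non-increasing and $(i,k)$ precedes $(i,k+1)$. This is possible because each $w_i$ is non-increasing. Start with the product $P_1\cdots P_m$ and run through the pairs in order, replacing the factor $P_i((k-1)\epsilon)$ by $P_i(k\epsilon)$ at the pair $(i,k)$.

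When we reach $(i,k)$, the $l$-th factor $Q_l$, for $l\neq i$, is either $P_l$ or $P_l(k'\epsilon)$ for an earlier pair $(l,k')$. In both cases, $w(Q_l)\geq\min\{w_i(k\epsilon),a_l\}$. The final product is non-negative, so \eqref{drop} gives
$$P_1\cdots P_m\geq\sum_{(i,k)}\epsilon\prod_{l\neq i}\min\{w_i(k\epsilon),a_l\}.$$
For each $i$, the right side contains a Riemann sum of a bounded monotone function. Letting $\epsilon\to0$, we obtain
$$P_1\cdots P_m\geq\sum_{i=1}^m\int_0^{\sigma_i}\prod_{l\neq i}\min\{w_i(s),a_l\}\,ds.$$
Since $F_i/m=\int_0^{\sigma_i}w_i(s)^{m-1}\,ds$ by \eqref{E2}, this is \eqref{main}.
\end{proof}

\medskip

Both bounds follow from this estimate by scaling.

\begin{lemma}\label{lemma-bounds}
We have
\be\label{cone-I}
P_1\cdots P_m\geq\frac{a_1\cdots a_m}{m}\sum_{i=1}^m\frac{F_i}{a_i^m},
\ee
and, if $\kappa>0$,
\be\label{cone-II}
\kappa P_1\cdots P_m\geq a_1\cdots a_m-\delta(P_1)\cdots\delta(P_m).
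\ee
\end{lemma}

\begin{proof}
Both inequalities are homogeneous of degree one in each $P_i$. For \eqref{cone-I}, we may thus assume that all $a_i$ equal $1$. Then $w_i\leq1$, so the right side of \eqref{main} vanishes, and \eqref{cone-I} follows.

Suppose $\kappa>0$. By \eqref{slope}, we have $\sigma_i\leq a_i/\kappa$ and
\be\label{compare}
\int_0^{\sigma_i}g_i(w_i(s))\,ds\leq\int_0^{a_i/\kappa}g_i(a_i-\kappa s)\,ds=\frac1\kappa\int_0^{a_i}g_i(r)\,dr.
\ee
Differentiating the function $\prod_l\min\{r,a_l\}$ shows that
$$\sum_{i=1}^m\int_0^{a_i}\prod_{l\neq i}\min\{r,a_l\}\,dr=a_1\cdots a_m.$$
Hence \eqref{main} and \eqref{compare} give
\be\label{linear}
\kappa\Big(\frac1m\sum_{i=1}^mF_i-P_1\cdots P_m\Big)\leq\frac1m\sum_{i=1}^ma_i^m-a_1\cdots a_m,
\ee
that is, $\kappa P_1\cdots P_m\geq a_1\cdots a_m-\frac1m\sum_i\delta(P_i)^m$. Apply this to the elements $\lambda_iP_i$, where $\lambda_i>0$ and $\prod_i\lambda_i=1$. The infimum of $\frac1m\sum_i\lambda_i^m\delta(P_i)^m$ over all such choices is $\prod_i\delta(P_i)$, which proves \eqref{cone-II}.
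\end{proof}

\medskip

We turn to the extremal cases. The idea is to erode each $P_i$ until all have the same $m$-th power, and to show that they are then equivalent.

\begin{lemma}\label{lemma-equality}
Suppose either that equality holds in \eqref{cone-I} and $c=0$, or that equality holds in \eqref{cone-II} and $c=\kappa>0$. Suppose also that $a_i^m-cF_i=1$ and $F_1\leq F_i$ for all $i$. Define $s_i\geq0$ by
\be\label{def-s}
F_i=F_1+m\int_0^{s_i}(a_1+ct)^{m-1}\,dt.
\ee
Then $P_i\equiv P_1+s_iZ$, and $w(P_1+tZ)=a_1+ct$ for $0\leq t\leq s_i$.
\end{lemma}

\begin{proof}
We have $a_i^m=a_1^m+c(F_i-F_1)=(a_1+cs_i)^m$, so $a_i=a_1+cs_i$. The assumed equality can be written as
\be\label{rho}
P_1\cdots P_m=F_1+\rho,\quad\mbox{where}\quad\rho=\sum_{i=1}^ms_i\,a_1^{i-1}a_{i+1}\cdots a_m.
\ee
Indeed, if $c=0$, then $a_i=1$ and $F_1+\rho=\frac1m\sum_i F_i$. If $c>0$, then $c\rho$ telescopes to $a_1\cdots a_m-a_1^m$, so $c(F_1+\rho)=a_1\cdots a_m-1$.

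\subsection*{Claim} For every $i$, we have $\sigma_i\geq s_i$ and $w_i(s)=a_i-cs$ for $0\leq s<s_i$.

\begin{proof}
First let $c=\kappa>0$. As $\delta(P_i)=1$ for all $i$, equality holds in \eqref{linear}, and hence in \eqref{compare} for every $i$. We may assume $s_i>0$. Then $i\neq1$, so $g_i$ is positive and strictly increasing on $(a_1,\infty)$. Moreover, $a_i-cs>a_1$ for $s<s_i$. Equality in \eqref{compare} therefore forces $\sigma_i\geq s_i$ and $w_i(s)=a_i-cs$ for almost all $s\in[0,s_i)$. By \eqref{slope} and the monotonicity of $w_i$, this holds for all $s\in[0,s_i)$.

Now let $c=0$, so that all $a_i$ equal $1$. Put $\tau_i=\sup\{s\in[0,\sigma_i)\mid w_i(s)=1\}$. Choose any $t_1,\ldots,t_m$ with $w_i(t_i)=1$. By \eqref{E2}, the number $G_i:=P_i(t_i)^m$ equals $F_i-mt_i$. It is positive, because \eqref{E1} gives $G_i\geq(t-t_i)w_i(t_i)^{m-1}$ for $t_i<t<\sigma_i$. Let $G$ be the mean of the $G_i$. Applying \eqref{drop} to one factor at a time, we find that
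$$P_1(t_1)\cdots P_m(t_m)\leq P_1\cdots P_m-\sum_it_i=G.$$
Fix $i$ and $\lambda>1$, and apply Lemma \ref{lemma-main} to $\lambda P_i(t_i)$ and the $P_l(t_l)$ with $l\neq i$, using their induced erosions. Only the $i$-th integral can be nonzero, and we get
$$G+\frac{\lambda^m-1}{m}G_i-\lambda G\leq\lambda\int_{t_i}^{\sigma_i}\max\left\{\lambda^{m-1}w_i(s)^{m-1}-1,\,0\right\}ds.$$
Divide by $\lambda-1$ and let $\lambda\to1$. By dominated convergence,
$$G_i-G\leq(m-1)(\tau_i-t_i).$$
Now let each $t_l$ tend to $\tau_l$. We see that none of the numbers $F_i-m\tau_i$ exceeds their mean, so they are all equal. Since $F_i=F_1+ms_i$, it follows that $\tau_i=\tau_1+s_i\geq s_i$, as claimed.
\end{proof}

By the Claim, \eqref{E2} and \eqref{def-s},
$$m\int_{s_i}^{\sigma_i}w_i(s)^{m-1}\,ds=F_i-m\int_0^{s_i}(a_i-cs)^{m-1}\,ds=F_1>0.$$
Thus $s_i<\sigma_i$, and $Q_i:=P_i(s_i)$ satisfies $Q_i^m=F_1$. For $0<\theta<1$, the Claim gives $w_i(\theta s_i)\geq a_1$. Replacing $P_i$ by $P_i(\theta s_i)$ for $i=1,\ldots,m$ in turn, we deduce from \eqref{drop} and \eqref{rho} that
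$$Q_1\cdots Q_m\leq P_1(\theta s_1)\cdots P_m(\theta s_m)\leq P_1\cdots P_m-\theta\rho=F_1+(1-\theta)\rho.$$
Hence $Q_1\cdots Q_m\leq F_1$, and Lemma \ref{lemma-rigid}(a) yields $Q_i\equiv Q_1=P_1$.

By \eqref{E1}, the element $R=P_1+s_iZ$ now satisfies $R\preceq P_i$. On the other hand, $w(P_1+tZ)\geq a_1+ct$ by \eqref{w-super}. So, by \eqref{def-s},
$$F_i\geq R^{m-1}P_i\geq R^m=F_1+m\int_0^{s_i}w(P_1+tZ)^{m-1}\,dt\geq F_i.$$
Equality holds throughout. This gives $w(P_1+tZ)=a_1+ct$ on $[0,s_i]$, and Lemma \ref{lemma-rigid}(a), applied to $R,\ldots,R,P_i$, gives $R\equiv P_i$.
\end{proof}

\subsection*{Completion of the Proof}

We now return to convex bodies.

\begin{proof}[Proof of Theorem \ref{thm-mixed} and of the bounds \eqref{sum-I} and \eqref{sum-II}]
The numbers $F(A_i)$ and $w(A_i)$ are positive. Apply Lemma \ref{lemma-embed} to $A_1,\ldots,A_m,C$ with $\E=\D$, and then Lemma \ref{lemma-bounds} with $P_i=\hat A_i$ and $Z=\hat C$. This proves Theorem \ref{thm-mixed}. Next, we have
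\be\label{expand}
F(A+B)=\sum_{k=0}^m\binom mkV(A[k],B[m-k],\D).
\ee
Estimating each term by \eqref{mixed-II} gives \eqref{sum-II}. Estimating each term by \eqref{mixed-I}, and writing $a=w(A)$ and $b=w(B)$, gives
\begin{align*}
F(A+B)&\geq\sum_{k=0}^m\binom mka^kb^{m-k}\left(\frac km\,\frac{F(A)}{a^m}+\frac{m-k}m\,\frac{F(B)}{b^m}\right)\\
&=(a+b)^{m-1}\left(\frac{F(A)}{a^{m-1}}+\frac{F(B)}{b^{m-1}}\right),
\end{align*}
which is \eqref{sum-I}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-equality}]
We first show that the representations in (a) and (b) give equality, with no assumption on the $\delta(A_i)$. All quantities involved are invariant under $\equiv_\D$, so we may assume $A_i=\alpha_iK+\gamma_iC$. If all $\gamma_i$ vanish, then equality in both bounds is clear by homogeneity.

If $C$ is a segment, then all $\alpha_i$ are positive, and every mixed volume containing $C$ twice vanishes. Hence $w(A_i)=\alpha_iw(K)$ and
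$$V(A_1,\ldots,A_m,\D)=\alpha_1\cdots\alpha_m\Big(F(K)+w(K)^{m-1}\sum_i\frac{\gamma_i}{\alpha_i}\Big).$$
In the same way, $F(A_i)=\alpha_i^m(F(K)+mw(K)^{m-1}\gamma_i/\alpha_i)$. These formulas give equality in \eqref{mixed-I}.

If $K\equiv_{(C,\D)}C$, then $V(K[k],C[m-k],\D)=\kappa^{m-1}$ for all $k<m$. Hence $w(A_i)=\kappa(\alpha_i+\gamma_i)$ and
$$\kappa V(A_1,\ldots,A_m,\D)=\kappa^m\prod_i(\alpha_i+\gamma_i)-\delta(K)^m\prod_i\alpha_i.$$
The same formula for $m$ copies of $A_i$ shows that $\delta(A_i)=\alpha_i\delta(K)$. So equality holds in \eqref{mixed-II}.

Conversely, assume equality in the situation of (a) or (b), and put $c=0$ or $c=\kappa$, respectively. After dilating and reordering the bodies, we may assume that $w(A_i)^m-cF(A_i)=1$ and $F(A_1)\leq F(A_i)$ for all $i$. Given compact convex sets $L_2,\ldots,L_m$, apply Lemma \ref{lemma-embed} to $A_1,\ldots,A_m,C,L_2,\ldots,L_m$, and then Lemma \ref{lemma-equality}. The numbers $s_i$ in \eqref{def-s} do not depend on the $L_j$, so we conclude that
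$$A_i\equiv_\D A_1+s_iC\quad\mbox{for all } i.$$
If all $s_i$ vanish, we are done. Otherwise, the polynomials $V((A_1+tC)[m-1],C,\D)$ and $(w(A_1)+ct)^{m-1}$ agree on an interval. Comparing their linear terms gives
$$V(A_1[m-2],C,C,\D)=c\,w(A_1)^{m-2}.$$
If $c=0$, this forces $\dim C=1$, since $A_1$ and the $D_j$ are convex bodies. If $c=\kappa$, then $K=\kappa A_1/w(A_1)$ satisfies
$$V(K[m-1],C,\D)=V(K[m-2],C,C,\D)=V(C[m-1],C,\D)=\kappa^{m-1}.$$
Therefore $K\equiv_{(C,\D)}C$, by definition if $m=2$, and by Lemma \ref{lemma-rigid}(b) with $\E=(C,\D)$ if $m\geq3$. This proves (a) and (b).

For (c), dilate $A_j$ so that $w(A_j)=\kappa$. As $\delta(A_j)=0$, we then have
$$F(A_j)=V(A_j[m-1],C,\D)=F(C)=\kappa^{m-1}.$$
So $A_j\equiv_\D C$ by Lemma \ref{lemma-rigid}(b). Dilate the other bodies so that $w(A_i)=1$. Equality in \eqref{mixed-II} now says that $V((A_i)_{i\neq j},C,\D)=1$. By Lemma \ref{lemma-rigid}(b) with $\E=(C,\D)$, this implies that $A_i\equiv_{(C,\D)}A_l$ for $i,\,l\neq j$. The converse follows by replacing one argument at a time.

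For (d), note that by \eqref{expand}, equality holds in \eqref{sum-I} or \eqref{sum-II} if and only if it holds in \eqref{mixed-I} or \eqref{mixed-II}, respectively, for every list $(A[k],B[m-k])$. Sufficiency thus follows from the first part of the proof. Necessity follows by applying (a) or (b) to the list $(A,B[m-1])$, except in the case of \eqref{sum-II} with, say, $\delta(B)=0$. In that case $B\equiv_\D\gamma C$ by (c), and it is enough to show that $K=\kappa A/w(A)$ satisfies $K\equiv_{(C,\D)}C$. For $m=2$, this just says that $w(K)=\kappa$. For $m\geq3$, part (c) applied to $(A,B[m-1])$ gives $K\equiv_{(C,\D)}\kappa B/w(B)$, and $\kappa B/w(B)\equiv_\D C$. Since $\equiv_\D$ implies $\equiv_{(C,\D)}$, the proof is complete.
\end{proof}

\section{Equality for Smooth Reference Bodies}

Here we prove Theorem \ref{thm-smooth} and finish the proof of Theorem \ref{thm-sum}. The following lemma shows that smooth bodies can be dropped from the list defining an equivalence. The method is Schneider's; see \cite[Section 7.6]{Sch}.

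\begin{lemma}\label{lemma-smooth}
Let $\E$ be a list of at most $d-3$ compact convex sets of positive dimension, all but at most one of which are convex bodies. Let $D$ be a smooth convex body. If $X\equiv_{(D,\E)}Y$, then $X\equiv_\E Y$.
\end{lemma}

\begin{proof}
Extend $\E$ by arbitrary convex bodies to a list $\E'$ of length $d-3$, and let $\phi=h_X-h_Y$. For a convex body $L$, consider the form $T_L(f,g)=V(f,g,L,\E')$ on differences of support functions. By continuity of mixed volumes, it suffices to show that $T_L(\phi,\cdot)=0$ for all $L$ and $\E'$.

We have $T_L(h_D,h_D)>0$. So, by the Aleksandrov-Fenchel Inequality, $T_L$ is negative semidefinite on the hyperplane $\{f\mid T_L(f,h_D)=0\}$; see \cite[Section 7.4]{Sch}. By hypothesis, $\phi$ lies in this hyperplane, and $T_D(\phi,\phi)=0$. There is a finite signed measure $\mu$ on the unit sphere, a combination of mixed area measures, such that $T_L(\phi,\phi)=\int h_L\,d\mu$ for all $L$. Thus
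\be\label{mu}
\int h_L\,d\mu\leq0=\int h_D\,d\mu\quad\mbox{for every convex body } L.
\ee

We show that $\mu=0$. We may assume that the origin is interior to $D$. For a continuous function $f$ on the sphere and small $\epsilon>0$, let
$$D_\epsilon=\{x\mid\langle x,v\rangle\leq h_D(v)+\epsilon f(v)\mbox{ for all unit vectors } v\}.$$
If $|f|\leq bh_D$, then $(1-b\epsilon)D\subseteq D_\epsilon\subseteq(1+b\epsilon)D$. Hence the functions $f_\epsilon=(h_{D_\epsilon}-h_D)/\epsilon$ are uniformly bounded on the sphere, and clearly $f_\epsilon\leq f$. Fix a unit vector $u$, a point $x\in D$ with outer normal $u$, and any $y$ with $\langle y,u\rangle<f(u)$. Then $\langle y,v\rangle<f(v)$ for all $v$ in an open neighborhood of $u$. Outside this neighborhood, $h_D(v)-\langle x,v\rangle$ has a positive minimum, because $D$ is smooth. Thus $x+\epsilon y\in D_\epsilon$, and so $f_\epsilon(u)\geq\langle y,u\rangle$, for all small $\epsilon$. It follows that $f_\epsilon\to f$ pointwise. By \eqref{mu} and dominated convergence, $\int f\,d\mu\leq0$. As $f$ was arbitrary, $\mu=0$.

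Consequently, $T_L(\phi,\phi)=0$. By the Cauchy-Schwarz Inequality, $T_L(\phi,\cdot)$ vanishes on the hyperplane above. It also vanishes at $h_D$, and hence everywhere.
\end{proof}

For part (b) of Theorem \ref{thm-smooth}, we use the three-dimensional case of a theorem of Shenfeld and van Handel \cite[Theorem 2.2]{SvH}. In $\R^3$, their $1$-extreme normal directions are exactly those which are not corner directions.

\begin{theirtheorem}[Shenfeld, van Handel]\label{thm-svh}
Let $C\subseteq\R^3$ be a convex body, and let $X,\,Y\subseteq\R^3$ be compact convex sets with $V(Y,Y,C)>0$ and
$$V(X,Y,C)^2=V(X,X,C)\,V(Y,Y,C).$$
Then there are $\lambda\geq0$ and a linear function $\ell$ such that $h_X=\lambda h_Y+\ell$ outside the corner directions of $C$.
\end{theirtheorem}

\begin{proof}[Proof of Theorem \ref{thm-smooth}]
(a) Translates are clearly equivalent. If $X\equiv_\D Y$, then, as $\D$ has at most $d-2$ members, Lemma \ref{lemma-smooth} allows us to drop them one at a time. Hence $V(X[d-1],Y)=|X|=|Y|>0$, where the volumes are $d$-dimensional. By the equality case of Minkowski's first inequality \cite[Theorem 7.2.1]{Sch}, $X$ and $Y$ are translates.

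\smallskip

(b) Suppose first that $h_X=h_Y$ outside the set $\Omega$ of corner directions of $C$. The set $\Omega$ is a countable union of open cones, on each of which the exposed face of $C$ is one fixed point $z$. For every compact convex set $L$ and $t\geq 0$, the faces of $L+tC$ with normals in such a cone are those of $L$ translated by $tz$. So the surface area measures of $L+tC$ and $L$ agree on $\Omega$. By polarization, every mixed area measure having $C$ as an argument vanishes on $\Omega$. Integrating $h_X-h_Y$ against these measures gives $X\equiv_{(C)}Y$, and hence $X\equiv_{(C,\D)}Y$.

Conversely, suppose $X\equiv_{(C,\D)}Y$. As $m\geq3$, the list $(C,\D)$ has at most $d-2$ members, so Lemma \ref{lemma-smooth} gives $X\equiv_{(C)}Y$. For a linear subspace $E$, denote orthogonal projection onto $E$ by a subscript, and let $\Sigma_E$ be the set of nonzero vectors of $E$ near which the restriction of $h_C$ to $E$ is not linear. These are the nonzero vectors of $E$ which are not corner directions of $C_E$.

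Let $\dim E=3$. In the definition of $X\equiv_{(C)}Y$, take $d-3$ of the sets $L_j$ to be segments spanning $E^\perp$. The projection formula \cite[Theorem 5.3.1]{Sch} then shows that $X_E\equiv_{(C_E)}Y_E$ in $E$. In particular, the three mixed volumes in Theorem \ref{thm-svh}, formed with $X_E$, $Y_E$ and $C_E$, are equal and positive. So $h_X=\lambda h_Y+\ell_E$ on $\Sigma_E$ for some $\lambda\geq 0$ and some linear function $\ell_E$ on $E$. The implication already proved, applied in $E$, gives $X_E\equiv_{(C_E)}\lambda Y_E$, and therefore $\lambda=1$.

It remains to glue the functions $\ell_E$. If $G$ is a two-dimensional subspace, then $\Sigma_G$ spans $G$. Otherwise $h_C$ would be linear on two complementary half-planes of $G$, and $C_G$ would have no interior in $G$. Also, $\Sigma_G\subseteq\Sigma_E$ whenever $G\subseteq E$. Hence the restriction $\ell_G$ of $\ell_E$ to $G$ does not depend on the choice of $E\supseteq G$. Two planes with a common nonzero vector lie in a common $E$, so the $\ell_G$ are the restrictions of a single function $\ell$ on $\R^d$. Being linear on every plane through the origin, $\ell$ is linear.

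By continuity, $h_X-h_Y=\ell$ on the closure of $\bigcup_G\Sigma_G$. A nonzero vector outside this closure lies in an open ball that misses the origin and every $\Sigma_G$. Then $h_C$ is affine on every segment in this ball. So it is affine on the ball, and hence linear there by homogeneity. The vector is therefore a corner direction. Thus $h_X-\ell=h_Y$ outside $\Omega$, as required.

\smallskip

(c) If $C$ is a cap body of a translate of $X$, then $X\equiv_{(C,\D)}C$ by (b). Conversely, this relation implies $X\equiv_{(C)}C$ by Lemma \ref{lemma-smooth}. Hence $V(C[d])=V(X[d-1],C)>0$, and $C$ is a convex body. By (b), we may translate $X$ so that $h_X=h_C$ outside $\Omega$. A $d$-dimensional normal cone of $C$ contains no line, so it is the convex hull of its boundary, and this boundary misses $\Omega$. On such a cone $h_C$ is linear and $h_X$ is convex, whence $h_X\leq h_C$. Therefore $X\subseteq C$, and $C$ is a cap body of $X$.
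\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sum}]
The two bounds were proved in Section \ref{sec-main}. Let $\D$ be smooth. By Theorems \ref{thm-equality}(d) and \ref{thm-smooth}(a), equality holds if and only if, up to translations, $A=\alpha K+\gamma C$ and $B=\alpha'K+\gamma'C$, subject to the condition in Theorem \ref{thm-equality}(a) for \eqref{sum-I}, or in Theorem \ref{thm-equality}(b) for \eqref{sum-II}.

The case $\gamma=\gamma'=0$ describes the homothetic pairs. If $C$ is a segment, then $\alpha,\,\alpha'>0$, and we obtain exactly the stretchings of homothetic convex bodies. This proves (a). The condition $K\equiv_{(C,\D)}C$ says, for $m=2$, only that $w(K)=\kappa$, which can always be arranged by dilating $K$. For $m\geq3$, it says by Theorem \ref{thm-smooth}(c) that $C$ is a cap body of a translate of $K$. This proves (b).
\end{proof}

\end{document}
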